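# Lattice diagram spaces: Aval's bound is attained for one hole, but not in general

Claude

*Autonomous unpublished manuscript*

## 1. Results

For a finite set $D\subset\mathbb N^2$, let $\Delta_D=\det(x_a^py_a^q)_{a,\,(p,q)\in D}$, and let $M_D$ be the span of its partial derivatives of all orders. Let $\mu$ be a partition of $N=n+k$. The *shadow* of a cell $(i,j)\in\mu$ consists of the cells $(p,q)\in\mu$ with $p\ge i$ and $q\ge j$. Write $s$ for its size, and put
$$M^k_{i,j}=\sum_D M_{\mu\setminus D},$$
where $D$ runs over the $k$-subsets of the shadow.

**Previous results.** Aval [A] proved
$$\dim M^k_{i,j}\le \binom sk\,n!,\tag{1}$$
and recorded F. Bergeron's conjecture that equality always holds. He also determined the part of $Y$-degree zero, extending [ABB].

The cases $k=0$ and $k=s$ are Haiman's $n!$ theorem [H1]. For $k=1$ one has $M^1_{i,j}=M_{\mu/ij}$, the space of the diagram with one hole. Equality is then Conjecture I.2 of Bergeron, Bergeron, Garsia, Haiman and Tesler [BBGHT]. Recently Guo, Kang, Su and Xiong [GKSX] proved the $n!/k$ conjecture, which describes sums and intersections of the spaces obtained by deleting a *corner*. To my knowledge, both the general one-hole case and Bergeron's conjecture have remained open.

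We prove the first and disprove the second.

**Theorem A.** *For $k=1$, equality holds in (1) for every $\mu$ and every cell. More precisely, let $\tau$ be the shape of the shadow, and define the Pieri coefficients of the modified Macdonald polynomials by $p_1^\perp\tilde H_\tau=\sum_\rho c_{\tau\rho}\tilde H_\rho$. Then $M_{\mu/ij}$ is a sum of $s$ regular representations, with bigraded Frobenius characteristic*
$$\operatorname{Frob}M_{\mu/ij}=\sum_\rho c_{\tau\rho}(q,t)\,\tilde H_{\mu-\tau+\rho}.$$
*Here $\mu-\tau+\rho$ is $\mu$ with its shadow replaced by $\rho$.*

This is the character formula conjectured in [BBGHT].

**Theorem B.** *For every $k\ge1014$ there are infinitely many partitions for which (1) is strict. They can be taken of the form $\mu=(w^d,\tau)$ with $|\tau|=k+1014$, the cell being $(d,0)$.*

Theorem A uses a vanishing theorem from the preprint [GKSX], stated in §3. Theorem B does not use that preprint. Its proof shows that suitable $\tau,d,w$ exist without computing them. The constant 1014 is not optimized, and the range $2\le k\le1013$ is left open.

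## 2. Background

Let $S=\mathbb C[x,y]$ and $\mathfrak m=(x,y)$. Put
$$A_n=S^{\otimes n}\rtimes\mathfrak S_n,\qquad \Theta_n=\mathbb C[x_1,\dots,x_n]^{\mathfrak S_n}\otimes\mathbb C[y_1,\dots,y_n]^{\mathfrak S_n}.$$
Let $H_n$ be the Hilbert scheme of colength $n$ ideals of $S$. It carries the universal sequence $0\to\mathcal I_n\to\mathcal O\otimes S\to B_n\to0$. Tensor powers of $\mathcal I_n$ and $B_n$ are taken over $\mathcal O$. We use three standard facts.

**(F1)** [F, Br, H1] The variety $H_n$ is smooth and irreducible of dimension $2n$, with trivial canonical bundle. It is projective over $\operatorname{Sym}^n\mathbb A^2$. The line bundle $\mathcal O(1)=\det B_n$ is ample and generates the Picard group. The locus $Z_n$ of ideals supported at the origin is irreducible of dimension $n-1$, and its general member is curvilinear.

**(F2)** [H1] The Procesi bundle $P_n$ is a quotient algebra of $B_n^{\otimes n}$ whose fibres are regular representations of $\mathfrak S_n$. Its sign part is $\mathcal O(1)$, and $P_n^*\cong P_n(-1)\otimes\mathrm{sgn}$. Its fibre at the monomial ideal $I_\lambda$ is $R_\lambda=S^{\otimes n}/\operatorname{Ann}\Delta_\lambda$, with character $\tilde H_\lambda$. Near a disjoint union of subschemes, $H_n$ is étale locally a product of Hilbert schemes, and $P_n$ is induced from the product of their Procesi bundles.

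**(F3)** [BKR, H2] The functor $\Phi_n=R\Gamma(P_n\otimes-)$ is an equivalence $D^b(H_n)\to D^b(A_n\text{-mod})$, with inverse
$$\Phi_n^{-1}(C)=(P_n^*\otimes^L_{S^{\otimes n}}C)^{\mathfrak S_n}.$$
The same kernels give an equivalence in families. If $\mathfrak d_n\subset S^{\otimes n}$ is the ideal generated by the alternating polynomials, then
$$\Phi_n\mathcal O=S^{\otimes n},\qquad\Phi_n\mathcal O(-1)=S^{\otimes n}\otimes\mathrm{sgn},\qquad\Phi_n\mathcal O(1)=\mathfrak d_n\otimes\mathrm{sgn}.$$
By Grothendieck duality, the derived dual of $\mathfrak d_n$ is $R\Gamma(P_n^*(-1))$. Hence $\mathfrak d_n$ has projective dimension at most $n-1$, by (F1).

For a complex $C$, we write $\sup C$ for its top nonzero cohomological degree, $C^\vee$ for its derived dual, and $C|_\xi$ for its derived fibre at $\xi$. Its *amplitude at $\xi$* is the range of degrees in which $C|_\xi$ has cohomology.

**Lemma 1.** *The dimension of $M^k_{i,j}$ is the rank of multiplication by $\phi=\prod_{a>n}x_a^iy_a^j$ on $R_\mu^{\mathfrak S_k}$, where $\mathfrak S_k$ permutes the last $k$ pairs of variables.*

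*Proof* (compare [A, Proposition 3.1]). Laplace expansion writes $\phi(\partial)\Delta_\mu$ as a sum over the $k$-subsets $D$ of the shadow. The term for $D$ is a nonzero multiple of $\Delta_{\mu\setminus D}\,\Delta_{D-(i,j)}$. The second factors involve only the last $k$ pairs of variables and are linearly independent. So $h\in S^{\otimes n}$ annihilates $M^k_{i,j}$ exactly when $\phi h=0$ in $R_\mu$.

It remains to note that $\mathcal O\otimes S^{\otimes n}\to P_N^{\mathfrak S_k}$ is onto. Indeed, polarized power sums generate the invariants in the last $k$ pairs, and power sums in all $N$ pairs lie in $\mathcal O$. ∎

## 3. Proof of Theorem A

Let $N=n+1$ and $f=x^iy^j$. The nested Hilbert scheme $p:H_{n,N}\to H_N$ is smooth of dimension $2N$. It is the projectivization of the dualizing sheaf of the universal family, and $L=\ker(B_N\to B_n)$ is its tautological bundle $\mathcal O(-1)$; see [GKSX, §2.2].

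The pushforward theorem of [GKSX, §3] gives, for all $b\ge0$,
$$R^{>0}p_*(P_n\otimes B_n^{\otimes b})=0,\qquad P_N\otimes B_N^{\otimes b}\twoheadrightarrow p_*(P_n\otimes B_n^{\otimes b}).$$
For $b=0$ the second map is an isomorphism [H1]. Resolve $L^b$ by the complex $[B_N\to B_n]^{\otimes b}$, in degrees $0,\dots,b$. After tensoring with $P_n$, its terms are $p_*$-acyclic and the last differential is onto on direct images. Therefore
$$R^ap_*(P_n\otimes L^b)=0\qquad(a\ge b\ge1).\tag{2}$$

**Step 1: a deformation.** Since $I_\mu:f=I_\tau$, there is an exact sequence
$$0\to I_\tau\xrightarrow{f}I_\mu\to G\to0,\qquad G=(I_\mu+(f))/(f).$$
The module $G$ is Cohen–Macaulay of dimension one and agrees with $S/(f)$ away from the origin. It is therefore resolved by a $c\times c$ matrix $U'$ with $\det U'=f$. If $f=1$, take $c=0$.

Let $U''$ be the minimal Hilbert–Burch matrix of $I_\tau$, with rows indexing syzygies. By the horseshoe lemma, $I_\mu$ has an $r\times(r+1)$ Hilbert–Burch matrix
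$$U=\begin{pmatrix}U'&U_0\\0&U''\end{pmatrix}.$$
Choose all these matrices bihomogeneous. Add an independent indeterminate, of the same bidegree, to each entry of $U',U_0,U''$, and keep the same names for the new matrices. Let $Q$ be the power series ring in these indeterminates. By Hilbert–Burch, the maximal minors of $U$ and $U''$ in $Q[[x,y]]$ define flat deformations of $S/I_\mu$ and $S/I_\tau$. In particular we obtain a map $\operatorname{Spec}Q\to H_N$.

On $\mathbb P^{r-1}_{Q[[x,y]]}$, with coordinates $(z',z'')$, consider two sequences of $r+1$ linear forms:
$$\eta=(z'U',\ z'U_0+z''U''),\qquad \zeta=(z',\ z'U_0+z''U'').$$
Then $F=V(\eta)$ is the base change of $H_{n,N}$ to $Q$. Its subscheme $F''=V(\zeta)$ is the corresponding projectivization for the deformation of $S/I_\tau$.

Both have codimension $r+1$, as we may check before completing. Where $z'\ne0$, the equations $\eta=0$ can be solved for $r+1$ of the indeterminates. Where $z'=0$, the equations $z''U''=0$ can be solved for $r+1-c$ of them.

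Thus $\eta$ and $\zeta$ are regular sequences. Moreover, $F$ is a fibre product of regular schemes over a smooth variety and has the expected dimension, so the base change is Tor-independent. Hence (2) holds on $F$, and $R\Gamma(F,P_n)=P_N\otimes Q$.

**Step 2: restriction to $F''$ is onto.** For nested ideals generated by regular sequences, Tate [T, Theorem 4] resolves $\mathcal O_{F''}$ over $\mathcal O_F$. His resolution has exterior generators of degree one indexed by $\zeta$, and divided power generators of degree two indexed by $\eta$. Here each generator carries a twist by $L$. So the term in homological degree $h\ge1$ is a sum of bundles $L^b$ with $1\le b\le h$.

Let $\mathcal J$ be the ideal of $F''$ in $F$. This resolution and (2) give $H^{>0}(F,\mathcal J\otimes P_n)=0$. Consequently $C=R\Gamma(F'',P_n)$ is concentrated in degree zero, and the restriction
$$\alpha:P_N\otimes Q\to C$$
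is onto.

**Step 3: duality.** Adjunction gives $\omega_{F/Q}\cong L^{-1}$. Also $\det B_n\cong L^{-1}$ on $F$, so (F2) gives $P_n^*\otimes\omega_{F/Q}\cong P_n$.

The comparison map between the Koszul complexes of $\eta$ and $\zeta$ has top component $\det U'$. The dual of $\mathcal O_F\to\mathcal O_{F''}$ is therefore multiplication by $\det U'$, as a map $\mathcal O_{F''}\to\mathcal O_F$.

Grothendieck duality now gives $C^\vee\cong C$. Since $C$ is concentrated in degree zero, it is free. Duality also identifies the transpose of $\alpha$ with a map $\beta:C\to P_N\otimes Q$ such that
$$\beta\alpha=\det U'(x_N,y_N).$$
As $\alpha$ is onto, $\beta$ is split injective. Reducing modulo the maximal ideal of $Q$, we get
$$C\otimes_Q\mathbb C\cong R_\mu/\operatorname{Ann}f(x_N,y_N).$$

The generic fibre of $F''$ is finite. So the dualizing sheaf being projectivized is invertible there, and this fibre has length $s$. Hence $C$ is a sum of $s$ regular representations. Lemma 1 gives equality in (1), and its proof shows that $M_{\mu/ij}$ and $C\otimes_Q\mathbb C$ have the same bigraded character.

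**Step 4: the character.** The equivariant Euler characteristic of $C\otimes^L_{Q[[x,y]]}\mathbb C$ is $(1-q)(1-t)\operatorname{Frob}M_{\mu/ij}$. It is also the Euler characteristic, on $\mathbb P(\operatorname{soc}S/I_\tau)$, of $P_n$ times the class of $\mathcal O_{F''}\otimes^L_{Q[[x,y]]}\mathbb C$. That class depends only on $\tau$.

The torus fixed points are the corners of $\tau$. Localization gives
$$\operatorname{Frob}M_{\mu/ij}=\sum_\rho c'_{\tau\rho}\,\tilde H_{\mu-\tau+\rho},$$
with coefficients depending only on $\tau$ and $\rho$. Taking $\mu=\tau$ and $f=1$ shows that $c'_{\tau\rho}=c_{\tau\rho}$. ∎

## 4. A cohomological test

To prove Theorem B, we show that equality in (1) forces a cohomology vanishing, and then contradict that vanishing. The tool is the functor
$$\mathbb T_m(C)=R\operatorname{Hom}_{A_m}(\mathfrak d_m\otimes\mathrm{sgn},\,C)=R\Gamma\big(H_m,\ \mathcal O(-1)\otimes\Phi_m^{-1}C\big).$$
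It is computed by a finite graded projective resolution of $\mathfrak d_m$. In families it therefore commutes with derived pullback and pushforward.

The depth arguments below follow the method of [H1, BKR]. Lemma 3 is modelled on Arinkin's Poincaré sheaf [Ar]. Proposition 4 was suggested by the plethystic identity of [GHT].

**Lemma 2.** *Let $\mathcal E$ be a perfect complex on a smooth variety. Suppose its amplitude at every scheme point $\xi$ lies in $[-\max(0,\operatorname{codim}\xi-1),\,0]$. Then $\mathcal E$ is a torsion-free sheaf.*

*Proof.* By Auslander–Buchsbaum, $\mathcal E$ has positive depth at every nongeneric point. At an associated point of its lowest cohomology sheaf $\mathcal H^{-h}$, its depth is $-h\le0$. So such a point is generic, and then $h=0$. ∎

**Lemma 3.** *On $H_m\times H_n$, both $\Phi_m^{-1}(\mathcal I_n^{\otimes m})$ and $\Phi_n^{-1}(\mathcal I_m^{\otimes n})$ are isomorphic to the ideal sheaf*
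$$\mathcal W=\operatorname{Fitt}_0\big((\mathcal O\otimes S)/(\mathcal I_m+\mathcal I_n)\big).$$

*Proof.* Fix $I\in H_n$. This ideal has projective dimension one and is free away from $V(I)$. If exactly $b$ points of $J\in H_m$, counted with multiplicity, lie on $V(I)$, the first complex has amplitude in $[-b,0]$ at $(J,I)$. For $b\ge1$ such pairs form a set of codimension at least $b+1$, by (F1).

By Lemma 2 the complex is a torsion-free sheaf, so it embeds in $\Phi_m^{-1}(S^{\otimes m})=\mathcal O$. By (F2), its image twisted by $\det B_m$ is the image of $\wedge^m\mathcal I_n\to\wedge^mB_m$. This is the Fitting ideal, which is symmetric in the two factors. ∎

**Proposition 4.** *On $H_n$, the complex $\mathcal T=\mathbb T_m(\mathcal I_n^{\otimes m})$ is quasi-isomorphic to a complex $\mathcal K$ with terms*
$$\mathcal K^a=\wedge^{m-a}S\otimes P_n^{\mathfrak S_a\times\mathfrak S_{n-a}},\qquad 0\le a\le\min(m,n).$$
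*Exterior powers of $S$ are taken over $\mathbb C$.*

*Proof.* The alternating part of $[\mathcal O\otimes S\to B_n]^{\otimes m}$ is the Koszul complex with terms $\wedge^{m-a}S\otimes\operatorname{Sym}^aB_n$. It is exact in positive degrees. Its differential is
$$(dh)(\mathbf q;p_1,\dots,p_{a+1})=\sum_b h(p_b,\mathbf q;p_1,\dots,\widehat{p_b},\dots,p_{a+1}).$$
The same formula defines a differential on the termwise quotient $\mathcal K$. We regard $\mathcal K$ and $\mathcal T$ as coherent complexes on the smooth variety $X=H_n\times\operatorname{Spec}\Theta_m$. Both map to $\mathcal O_{H_n}\otimes\wedge^mS$.

*Comparison over reduced subschemes.* Pull back to the space of $n$ distinct ordered points. By Lemma 3, $\mathcal W$ becomes
$$\mathcal I_m^{\otimes n}\simeq[\mathcal O\otimes S\to B_m]^{\otimes n}.$$
Away from the diagonals of $(\mathbb A^2)^a$, the surjection $B_m^{\otimes a}\to P_m^{\mathfrak S_{m-a}}$ is an isomorphism, because its kernel is torsion-free over $H_m$ and generically zero. By (F3),
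$$R\Gamma\big(P_m^{\mathfrak S_{m-a}}(-1)\big)=(S^{\otimes a}\otimes\mathrm{sgn})\otimes\wedge^{m-a}S.$$
So $\mathcal T$ becomes a complex with one copy of $\wedge^{m-a}S$ for each $a$-subset of the points. Its maps evaluate one variable at a further point, and the factor $\mathrm{sgn}$ cancels the Koszul sign. This identifies $\mathcal T$ with $\mathcal K$, equivariantly and compatibly with the maps to $\wedge^mS$.

*Amplitudes.* For $(I,z)\in H_n\times\operatorname{Sym}^m\mathbb A^2$, count with multiplicity the points of $z$ lying on $V(I)$. For $\xi\in X$, let $b(\xi)$ be the largest such count among the finitely many preimages of $\xi$. Where $b=0$, both complexes map isomorphically to $\mathcal O\otimes\wedge^mS$. Where $b\ge1$, both have amplitude in $[-b,b-1]$, for the following reasons.

- The sheaf $\mathcal K^a$ is Cohen–Macaulay of codimension $2a$, and it vanishes near $\xi$ for $a>b$. This gives amplitude in $[-b,b]$. The Koszul terms also vanish for $a>b$, so exactness of the Koszul complex gives $\mathcal H^b(\mathcal K)=0$.
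- The complex $\mathcal T$ is a summand of the finite flat pushforward of $\mathfrak d_m^\vee\otimes^L\mathcal I_n^{\otimes m}$. This gives the lower bound. For the upper bound, factor $H_m$ locally into the points on $V(I)$ and the remaining points. The first factor has Hilbert–Chow fibres of dimension at most $b-1$. On the second, $\mathcal W$ is trivial and $\mathcal O(-1)$ has no higher direct images.

*Extension.* Let $V\subset X$ be the open set where $I$ is reduced or $b=0$. By Mayer–Vietoris, the two comparisons give an isomorphism $\mathcal K|_V\cong\mathcal T|_V$.

A point $\xi\notin V$ has codimension at least $2b(\xi)+1$. For $\mathcal E,\mathcal E'\in\{\mathcal K,\mathcal T\}$, the amplitude of $R\mathcal Hom(\mathcal E,\mathcal E')$ at $\xi$ is bounded below by $1-2b(\xi)$. Its depth there is therefore at least two. So restriction to $V$ is bijective on $\operatorname{Hom}(\mathcal E,\mathcal E')$, and the isomorphism and its inverse extend to $X$. ∎

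For $\mathcal F\in D^b(H_u)$, put
$$E_l(\mathcal F)=R\Gamma\big(\mathcal F(-1)\otimes\operatorname{Sym}^lB_u^*\big).$$

**Lemma 5.** *Suppose $l$ is least such that $\sup E_l(\mathcal F)>u$. Then*
$$\sup\,\mathbb T_{u+l}\big(\operatorname{Ind}(\Phi_u\mathcal F\otimes S^{\otimes l})\big)>u+l,$$
*where induction is from $\mathfrak S_u\times\mathfrak S_l$ to $\mathfrak S_{u+l}$.*

*Proof.* Let $\mathcal V=\Phi_u^{-1}(\mathfrak d_{u+l}\otimes\mathrm{sgn})$, a complex on $H_u\times\mathbb A^{2l}$. By adjunction and (F3), the complex in the statement is $R\Gamma\big(\mathcal F\otimes^L(\mathcal V^\vee)^{\mathfrak S_l}\big)$.

We first show that $\mathcal V$ is a torsion-free sheaf. Locally it is an external product over clusters of coinciding points. Consider a cluster with $u'$ points from $H_u$ and $l'$ points from $\mathbb A^{2l}$.

- If $l'=0$, its factor is $\mathcal O(1)$.
- If $u'=0$, its factor has Tor-dimension at most $l'-1$, and the cluster imposes $2l'-2$ conditions.
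- Otherwise its factor has Tor-dimension at most $u'+l'-1$, and the cluster imposes $u'+2l'-1$ conditions.

So Lemma 2 applies. The inclusion $\mathfrak d_{u+l}\subset\mathfrak d_u\otimes S^{\otimes l}$ then embeds $\mathcal V$ in $\mathcal O(1)\otimes S^{\otimes l}\otimes\mathrm{sgn}$. Since alternants generate $\mathfrak d_{u+l}$, the subsheaf $\mathcal V$ is generated by the image of the Laplace expansion
$$\mathcal O\otimes\wedge^{u+l}S\to\wedge^uB_u\otimes\wedge^lS.$$
This image is $(\wedge^l\mathcal I_u)(1)$. Thus $\mathcal V\subset\mathcal I_u^{\otimes l}(1)\otimes\mathrm{sgn}$, and these two sheaves have the same $\mathfrak S_l$-invariants. So do their derived duals, because $S^{\otimes l}\cong\operatorname{Hom}_{\Theta_l}(S^{\otimes l},\Theta_l)$ as $A_l$-modules.

On $H_u\times\mathbb A^2$ there is a triangle $\mathcal O\otimes S\to\mathcal I_u^\vee\to B_u^*[-1]$. Take its $l$-th tensor power and then the alternating part. This filters the complex in the statement with pieces
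$$\wedge^{l-b}S\otimes E_b(\mathcal F)[-b],\qquad0\le b\le l.$$
The pieces with $b<l$ lie in degrees at most $u+l-1$. The piece with $b=l$ has cohomology above degree $u+l$, and that cohomology survives. ∎

**Lemma 6.** *Suppose $\sup E_l(\mathcal F)\le u$ for all $l$. Let $\Omega\subset Z_u$ be an irreducible constructible set of Gorenstein ideals with $H^c(\mathcal F|_J)\ne0$ for all $J\in\Omega$. Then $c+\dim\Omega\le u$.*

*Proof.* Let $\mathsf K$ be the Koszul complex, in degrees $-2u,\dots,0$, on the $2u$ homogeneous generators of $\Theta_u$. It is supported on the projective variety $Z_u$. Put $\mathcal E=\mathcal F^\vee(1)\otimes\mathsf K$. Tensoring with $\mathsf K$ preserves the assumed upper bound. By Serre duality, $R\Gamma(\mathcal E\otimes\operatorname{Sym}^lB_u)$ therefore lies in degrees at least $-u$ for all $l$.

The sum of these complexes is the cohomology of $\mathcal E$ pulled back to the space of pairs $(J,\lambda)$ with $\lambda\in(S/J)^*$. For $h_1,\dots,h_u\in S$, localize at the global function $\det(\lambda(h_ah_b))$. Its nonvanishing locus is affine, being a principal open subset of a vector bundle over the affine set $\{h_1\wedge\dots\wedge h_u\ne0\}\subset H_u$. These loci map smoothly onto open sets that cover the Gorenstein locus. So on that locus $\mathcal H^a(\mathcal E)=0$ for $a<-u$.

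The local ring of $H_u$ at the generic point $\xi$ of $\Omega$ is regular of dimension $2u-\dim\Omega$. Hence $\mathcal E|_\xi$ lies in degrees at least $\dim\Omega-3u$. On the other hand, $\mathsf K|_\xi$ has zero differential, so $\mathcal E|_\xi$ has cohomology in degree $-c-2u$. ∎

## 5. A complex that fails the test

Fix
$$\nu=13,\qquad e=6\nu^2=1014,\qquad D=12\nu=156,\qquad u=D^2.$$
Let $k\ge e$ and $s=e+k$. Let $Y\subset H_e\times H_s$ be the reduced closure of the set of pairs $K\supset I$ with $I$ radical. The projection $\pi:Y\to H_s$ is projective, and $\mathcal O_Y$ is torsion-free over $H_s$. For $I\in H_s$, write $\mathbb E_I(-)=(R\pi_*-)|_I$.

**Proposition 7.** *There are a homogeneous ideal $I_0\in H_s$ and an integer $l\ge0$ such that*
$$\sup\,\mathbb T_{u+l}\Big(\operatorname{Ind}\big(\mathbb E_{I_0}(\mathcal I_e^{\otimes u})\otimes S^{\otimes l}\big)\Big)>u+l.$$

*Proof.* Take the derived pullback of $\mathcal W$ from $H_u\times H_e$ to $H_u\times Y$, and push it forward to a complex $\mathcal F$ on $H_u\times H_s$. By Lemma 3, the restriction of $\mathcal F$ to $H_u\times\{I\}$ corresponds under $\Phi_u$ to $\mathbb E_I(\mathcal I_e^{\otimes u})$. By Lemmas 5 and 6, it suffices to find $I_0$ for which this restriction violates the conclusion of Lemma 6.

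*The family $\Omega$.* Take $g,g'\in\mathfrak m^D$ with coprime initial forms of degree $D$. The ideal $J=(g,g')+\mathfrak m^{2D}$ is generated locally by $g,g'$ and has colength $u$. These complete intersections form an irreducible constructible set $\Omega\subset Z_u$. Counting pairs $(g,g')$ modulo $\mathfrak m^{2D}$ gives
$$\dim\Omega\ge2\dim(\mathfrak m^D/J)=u-D.$$
Since $\nu^2>D$, it suffices to show that
$$H^{\nu^2}\big(\mathcal F|_{(J,I_0)}\big)\ne0\qquad\text{for all }J\in\Omega.\tag{3}$$

*A deformation to a grid.* Put
$$a_\varepsilon=\prod_{h=1}^\nu(x-\varepsilon h),\qquad b_\varepsilon=\prod_{h=1}^\nu(y-\varepsilon h).$$
The scheme $V(a_1b_1,\ a_1^6+b_1^6)$ has length 12 at each of the $\nu^2$ grid points. Add $s-12\nu^2$ further reduced points to obtain $I_1\in H_s$. Let $I_\varepsilon$ be its dilation by $\varepsilon$, and let $I_0$ be the limit as $\varepsilon\to0$. This limit is homogeneous.

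Given $J\in\Omega$, write $g$ and $g'$ as polynomial combinations of $x^{6\nu}$ and $y^{6\nu}$. Replace these two monomials by $a_\varepsilon^6$ and $b_\varepsilon^6$. The part of the resulting complete intersection near the origin is a flat deformation $J_\varepsilon$ of $J$. By upper semicontinuity, it is enough to prove (3) at $(J_\varepsilon,I_\varepsilon)$ for small $\varepsilon\ne0$.

*The fibre of $\pi$.* At each grid point, $a=a_\varepsilon$ and $b=b_\varepsilon$ are local coordinates. The colength 6 ideals of $\mathbb C[[a,b]]/(ab)$ are
$$(a^h,b^{7-h})\quad(1\le h\le6),\qquad(a^h-\lambda b^{6-h})\quad(1\le h\le5,\ \lambda\ne0).$$
They form a connected chain $\Gamma$ of five rational curves, and each contains $a^6$ and $b^6$. So the ideals $K\supset I_\varepsilon$ with colength 6 at every grid point form a connected component $\Gamma^{\nu^2}$ of $\{K\in H_e:K\supset I_\varepsilon\}$.

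All these pairs $(K,I_\varepsilon)$ lie in $Y$. Indeed, the triples $(K,h,h')$, with $h,h'\in K$ of degree below a large bound, form a vector bundle over the irreducible variety $H_e$. For a general triple, $V(h,h')$ is reduced, by Bertini. Perturbing $(K,ab,a^6+b^6)$ therefore smooths the nested pair.

*Top cohomology.* The complex $\mathcal F|_{(J_\varepsilon,I_\varepsilon)}$ is the hypercohomology of a complex in nonpositive degrees supported on this fibre. Since $\Gamma^{\nu^2}$ is a connected component of dimension $\nu^2$, the group in degree $\nu^2$ surjects onto $H^{\nu^2}(\Gamma^{\nu^2},\mathcal W')$. Here $\mathcal W'$ is the ordinary restriction of $\mathcal W$ to $\{J_\varepsilon\}\times\Gamma^{\nu^2}$.

Put $\mathfrak a=(a^6,b^6)$. On $\Gamma^{\nu^2}$, this ideal kills $P_e$ in each pair of variables. Along $V(\mathfrak a)$, the ideal $J_\varepsilon$ is generated by a regular sequence in $\mathfrak a$, so $J_\varepsilon/\mathfrak aJ_\varepsilon\cong(S/\mathfrak a)^2$. Lemma 3 and (F2) now give
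$$\mathcal W'\cong\big(P_e^*\otimes(\mathbb C^2)^{\otimes e}\big)^{\mathfrak S_e}\cong\mathcal G^{\boxtimes\nu^2},\qquad\mathcal G=\big(P_6^*\otimes(\mathbb C^2)^{\otimes6}\big)^{\mathfrak S_6}.$$

The bundle $\mathcal G$ has rank 64. Consider the line in $H_6$ on which a double point turns while four other points stay fixed. Since $P_2=\mathcal O\oplus(\mathcal O(1)\otimes\mathrm{sgn})$, the restriction of $\mathcal G$ to this line is $\mathcal O^{48}\oplus\mathcal O(-1)^{16}$. Hence $\det\mathcal G=\mathcal O(-16)$, and Riemann–Roch gives
$$\chi(\Gamma,\mathcal G)\le64-5\cdot16<0.$$
So $H^1(\Gamma,\mathcal G)\ne0$, and the Künneth formula proves (3). ∎

## 6. Proof of Theorem B

Keep $e,k,s,Y$ as in §5. Choose $d\ge1$ and $w\ge s$, and put $n=dw+e$ and $N=n+k$. For $I\in H_s$, let $g_I\in I$ be $y^{w-s}$ times the characteristic polynomial of $y$ on $S/I$. For $K\supset I$ there is an exact sequence
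$$0\to S/K\xrightarrow{x^d}S/(x^dK+(g_I))\to S/(x^d,g_I)\to0.$$
It holds in families because $g_I$ is monic. We obtain torus-equivariant morphisms
$$\iota:Y\to H_n,\quad(K,I)\mapsto x^dK+(g_I),\qquad\qquad\iota':H_s\to H_N,\quad I\mapsto x^dI+(g_I).$$
Note that $\iota'(I_\tau)=I_\mu$ for $\mu=(w^d,\tau)$, and that the shadow of $(d,0)$ in this partition is $\tau$.

**Proposition 8.** *Suppose equality holds in (1) for $\mu=(w^d,\tau)$ and the cell $(d,0)$, for every $\tau\vdash s$. Then $R^{>0}\pi_*\iota^*P_n=0$.*

*Proof.* Let $\mathcal A$ be the image of $\phi=\prod_{a>n}x_a^d$ on $\iota'^*P_N^{\mathfrak S_k}$. Over radical ideals with no point on $x=0$, (F2) identifies $\mathcal A$ with $\pi_*\iota^*P_n$ as a quotient of $\mathcal O\otimes S^{\otimes n}$. Its rank is $\binom skn!$.

The locus where $\phi$ has smaller rank is closed and torus-stable. If nonempty, it would contain a monomial ideal, contrary to the hypothesis and Lemma 1. So $\mathcal A$ is a vector bundle.

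Both $\mathcal A$ and $\pi_*\iota^*P_n$ are torsion-free, so the maps to them from $\mathcal O\otimes S^{\otimes n}$ have the same kernel. This gives an inclusion $\mathcal A\subset\pi_*\iota^*P_n$ and a triangle of $\mathcal O\otimes A_n$-modules
$$\mathcal A\to R\pi_*\iota^*P_n\to\mathcal C\to\mathcal A[1].$$
We claim that $\mathcal H^h(\mathcal C)$ is supported in codimension at least $h+2$ for every $h\ge0$.

Near a curvilinear ideal $I$, some linear form $\ell$ generates $S/I$. An ideal $K\supset I$ is then given by a monic divisor of the characteristic polynomial of $\ell$. So $\pi$ is finite there, and $\mathcal O_Y$ is generated over $\mathcal O_{H_s}$ by the traces of the powers of $\ell$ on $B_e$. These traces differ from power sums in $S^{\otimes n}$ by functions on $H_s$. Hence $\mathcal C=0$ near $I$.

Now let the noncurvilinear points of $I$ have lengths $s_1,\dots,s_r$, with $r\ge1$. By (F1), the fibre of $\pi$ has dimension at most $\sum(s_a-2)$, and such ideals form a set of codimension at least $\sum s_a$. This proves the claim.

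Work over an affine open subset of $H_s$. Each nonzero $\mathcal H^h(\mathcal C)$ is killed by a sequence of $h+2$ functions that is regular on the vector bundle $\mathcal A$. Therefore $\operatorname{Ext}^{h+1}_{\mathcal O\otimes A_n}(\mathcal H^h(\mathcal C),\mathcal A)=0$, and the triangle splits.

Apply $\Phi_n^{-1}$. The map $(\iota,\pi):Y\to H_n\times H_s$ is proper and injective, hence finite. So $\Phi_n^{-1}\mathcal C$ is a direct summand of the sheaf $(\iota,\pi)_*\mathcal O_Y$. The summand is torsion over $H_s$, while the sheaf is torsion-free. Thus $\mathcal C=0$. ∎

*End of the proof.* Take $I_0$ and $l$ from Proposition 7. Put $m=u+l$ and $w=(m+1)d$. We show that the hypothesis of Proposition 8 fails for every sufficiently large $d$.

Suppose it holds. The terms of the complex in Proposition 4 are direct sums of summands of $P_n$, in degrees at most $m$. By Proposition 8, the graded complex
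$$C=\mathbb T_m\big(\mathbb E_{I_0}(\iota^*\mathcal I_n^{\otimes m})\big)\otimes^L_{\Theta_m}\mathbb C$$
therefore satisfies $\sup C\le m$.

On $Y$ there is a graded exact sequence of flat $\mathcal O_Y$-modules
$$0\to\mathcal O\otimes S\xrightarrow{(-g_I,\;x^d)}\mathcal I_e\oplus(\mathcal O\otimes S)\xrightarrow{(x^d,\;g_I)}\iota^*\mathcal I_n\to0.$$
The summand $\mathcal I_e$, the other middle summand, and the left term have internal degree shifts $d$, $w$ and $d+w$.

The $m$-th tensor power of this resolution filters $C$ with pieces $C_{\alpha\beta\gamma}$, where $\alpha+\beta+\gamma=m$ counts the three kinds of factors. Each piece has finite-dimensional total cohomology. It depends on $d$ only through the internal shift
$$\alpha d+\beta w+\gamma(d+w)=d\big(m+(\beta+\gamma)(m+1)-\beta\big).$$
These shifts are distinct multiples of $d$, since $0\le\beta\le m$. For large $d$, different pieces therefore have cohomology in disjoint ranges of internal degrees, and no cancellation occurs. Hence $\sup C_{u,l,0}\le m$.

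Up to an internal shift, $C_{u,l,0}$ is the complex of Proposition 7 tensored over $\Theta_m$ with $\mathbb C$. By graded Nakayama, this operation preserves the top cohomological degree. So $\sup C_{u,l,0}>m$, a contradiction.

Thus for every sufficiently large $d$, some $\tau\vdash k+1014$ makes (1) strict for $\mu=(w^d,\tau)$ and the cell $(d,0)$. ∎
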